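\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ls}{\lesssim}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of stability for magneto-micropolar fluids]{A short proof of the stability of a vertical magnetic field in 3D incompressible magneto-micropolar fluids without magnetic and angular viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

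\begin{document}

\begin{abstract}
Feng, Hong, Wu and Zhao proved that a vertical magnetic field is stable in a three-dimensional strip filled with an incompressible magneto-micropolar fluid without magnetic and angular viscosity, and that perturbations decay at an almost exponential rate. We give a short proof of their full theorem, local existence included. The curl of the momentum equation reduces the vertical derivatives to one pressure-free ordinary differential system in $L^2$. Time derivatives are removed from the energy scheme, and every decay rate follows by interpolation from an inequality at the $L^2$ level. The proof works for data of order $4N$ with $N\ge2$, in place of $N\ge4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An incompressible magneto-micropolar fluid that has no magnetic or angular viscosity and fills the strip $\Omega=\mathbb{R}^2\times(0,1)$ obeys the system
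\begin{equation}\label{euler}
\begin{aligned}
\tilde u_t+\tilde u\cdot\nabla\tilde u+\nabla\tilde p&=\nu\Delta\tilde u+\tilde b\cdot\nabla\tilde b+\zeta\nabla\times\tilde w,\\
\tilde b_t+\tilde u\cdot\nabla\tilde b&=\tilde b\cdot\nabla\tilde u,\\
\tilde w_t+\tilde u\cdot\nabla\tilde w+2\zeta\tilde w&=\zeta\nabla\times\tilde u,\\
\dv\tilde u=\dv\tilde b&=0,\qquad \tilde u|_{\p\Omega}=0.
\end{aligned}
\end{equation}
The unknowns are the velocity $\tilde u$, the magnetic field $\tilde b$, the angular velocity $\tilde w$ and the total pressure $\tilde p$. The kinematic viscosity $\mu$ and the vortex viscosity $\zeta$ are positive constants, and $\nu=\mu+\zeta$. Feng, Hong, Wu and Zhao \cite{FHWZ} showed that the steady state $(\tilde u,\tilde b,\tilde w)=(0,\mathbf e_3,0)$ is stable and that small perturbations decay almost exponentially. Our aim is a short, self-contained proof of their theorem.

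There are two obstacles. The dissipation supplied by the magnetic field is weaker than the energy. Also, $\tilde u$ and $\tilde w$ are coupled at top order, so that the Stokes estimate for $\tilde u$ needs a bound on $\tilde w$ which in turn depends on $\tilde u$.

The model goes back to Eringen \cite{Er} and Ahmadi--Shahinpoor \cite{AS}. Without microrotation it is the viscous non-resistive MHD system. Stability of a uniform field for that system was proved by Lin--Xu--Zhang \cite{LXZ} and Xu--Zhang \cite{XZ} in the whole space. Tan--Wang \cite{TW} treated the strip by the two-tier energy method of Guo--Tice \cite{GT}. For two-dimensional versions of \eqref{euler}, see Lin--Xiang \cite{LX} and Ai--Duan--Tan \cite{ADT}.

Three works are closest to this one. Feng--Hong--Zhu \cite{FHZ} treated the compressible system in the strip, using an ordinary differential system that couples the momentum equation to $\nabla\times\tilde w$. In the incompressible case the pressure enters that system as a further unknown. The authors of \cite{FHWZ} remove it by the Helmholtz projection, and then recover $\nabla\times\tilde w$ from its projection by Fourier analysis. Zhao \cite{Z} keeps the pressure and controls it by trace estimates. He obtains algebraic decay for velocities in $H^5$ and for any background field transversal to the boundary. Both proofs for the incompressible system use several tiers of energies containing time derivatives.

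\subsection{Reformulation}
Let $\Phi=x+\eta$ solve $\Phi_t=\tilde u(\Phi,t)$ with $\Phi(x,0)=x+\eta_0(x)$, and put $(u,w,p)=(\tilde u,\tilde w,\tilde p)\circ\Phi$. With $\A=(I+\nabla\eta)^{-\mathrm T}$, the Eulerian gradient becomes $(\nabla_\A f)_i=\A_{ij}\p_jf$. The operators $\dv_\A$, $\nabla_\A\times$ and $\Delta_\A$ are formed from $\nabla_\A$. If $\eta_0$ vanishes on $\p\Omega$ and $\det(I+\nabla\eta_0)=1$, then at all times
\begin{equation}\label{piola}
\eta|_{\p\Omega}=0,\qquad \det(I+\nabla\eta)=1,\qquad \A=\cof(I+\nabla\eta),\qquad \p_j\A_{ij}=0 .
\end{equation}

\subsection{Reduction}
The fields $\tilde b\circ\Phi$ and $\p_3\Phi$ solve the same linear ordinary differential equation. As in \cite{TW,FHWZ}, we take them equal initially. Then $\tilde b\circ\Phi=\mathbf e_3+\p_3\eta$. Hence $(\dv\tilde b)\circ\Phi=\p_3\det(I+\nabla\eta)=0$ and $(\tilde b\cdot\nabla\tilde b)\circ\Phi=\p_3^2\eta$, and \eqref{euler} becomes
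\begin{equation}\label{lag}
\begin{aligned}
\eta_t&=u,\\
u_t-\nu\Delta_\A u+\nabla_\A p&=\p_3^2\eta+\zeta\nabla_\A\times w,\\
w_t+2\zeta w&=\zeta\nabla_\A\times u,\\
\dv_\A u&=0,\qquad u|_{\p\Omega}=0,\qquad (\eta,u,w)|_{t=0}=(\eta_0,u_0,w_0).
\end{aligned}
\end{equation}

Section 2 states the theorem and describes the proof. Section 3 contains standard tools and the local theory. Sections 4, 5 and 6 treat the time, horizontal and vertical derivatives, and Section 7 combines them.

\section{Results and Ideas}

We write $\|\cdot\|_k$ for the norm of $H^k=H^k(\Omega)$ and $\ip{\cdot}{\cdot}$ for the $L^2$ pairing. The anisotropic and parabolic norms are
\[
\|f\|_{k,l}^2=\sum_{\alpha_1+\alpha_2\le l}\|\p_1^{\alpha_1}\p_2^{\alpha_2}f\|_k^2,\qquad
|f|_k^2=\sum_{2j\le k}\|\p_t^jf\|_{k-2j}^2 .
\]
Let $\PP$ be the Helmholtz projection. Fix an integer $N\ge2$ and put $s=4N$. In this notation the functionals of \cite{FHWZ} are
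\begin{align*}
\mathcal E_n&=|u|_{2n}^2+|\nabla p|_{2n-2}^2+|w|_{2n}^2+\|\PP\p_3^2\eta\|_{2n-1}^2+\|\eta\|_{1,2n}^2+\|\eta\|_{2n}^2,\\
\mathcal D_n&=|u|_{2n+1}^2+|\nabla p_t|_{2n-3}^2+\|\nabla p\|_{2n-2}^2+|w|_{2n}^2+|w_t|_{2n}^2\\
&\qquad+\|\PP\p_3^2\eta\|_{2n-1}^2+\|\p_3\eta\|_{0,2n}^2+\|\eta\|_{2n}^2,\\
\mathcal F_{2N}&=\|\eta\|_{s+1}^2,\qquad \mathcal J_{2N}=\|u\|_{s+1}^2+\|\nabla p\|_{s-1}^2+\|w\|_s^2,
\end{align*}
and, for $\theta>0$,
\[
\mathscr G_{2N}(t)=\sup_{0\le\tau\le t}\big(\mathcal E_{2N}+\mathcal F_{2N}+(1+\tau)^{2N-4}\mathcal E_{N+2}\big)+\int_0^t\Big(\mathcal D_{2N}+\frac{\mathcal J_{2N}}{(1+\tau)^{1+\theta}}\Big)\mathrm d\tau .
\]
We work instead with the purely spatial quantities
\[
E_k=\|\eta\|_{k+1}^2+\|u\|_k^2+\|w\|_k^2,\qquad D_k=\|\p_3\eta\|_k^2+\|u\|_{k+1}^2+\|w\|_k^2 .
\]
Unless stated otherwise, the constants $c,C>0$ and those implicit in $\ls$ and $\sim$ depend only on $\mu$, $\zeta$ and $N$.

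Data $(\eta_0,u_0,w_0)\in H^{s+1}\times H^s\times H^s$ are called \emph{compatible} if, at $t=0$,
\begin{equation}\label{compat}
\det(I+\nabla\eta)=1,\quad \dv_\A u=0\ \text{ in }\Omega,\qquad \eta=\p_t^ju=0\ \text{ on }\p\Omega\quad(0\le j<2N),
\end{equation}
where the time derivatives are computed formally from the equations. The conditions on $\eta_0$ hold for $\eta_0=0$, the choice made in \cite{FHWZ}. They are necessary for $\eta$ to decay, because the determinant and the boundary values of $\eta$ are conserved.

\begin{theorem}\label{main}
Let $N\ge2$ and $s=4N$. There is $\varepsilon_0>0$ such that, for compatible data with $E_s(0)\le\varepsilon_0$, problem \eqref{lag} has a unique solution with
\begin{equation}\label{class}
(\eta,u,w,\nabla p)\in C\big([0,\infty);H^{s+1}\times H^s\times H^s\times H^{s-2}\big).
\end{equation}
This solution satisfies
\begin{equation}\label{main1}
E_k(t)\ls(1+t)^{k-s}E_s(0)\quad(0\le k\le s),\qquad \int_0^\infty D_s\dt\ls E_s(0),
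\end{equation}
and, for all $t>0$ and $\theta>0$,
\begin{equation}\label{main2}
\mathscr G_{2N}(t)\ls E_s(0)\le\mathcal E_{2N}(0)+\mathcal F_{2N}(0).
\end{equation}
\end{theorem}

\begin{remark}
The case $N\ge4$ contains \cite[Theorem 2.1]{FHWZ}. The proof also shows that $\mathcal J_{2N}$ is integrable without the time weight, as its analogue in \cite{Z} is. Theorem \ref{main} does not cover the $H^5$ data or the oblique fields of \cite{Z}.
\end{remark}

The proof rests on three observations.

First, the ordinary differential system of \cite{FHZ,FHWZ} survives when the Helmholtz projection is replaced by the curl. The curl also removes the pressure, and it commutes with $\p_3$. One $L^2$ estimate therefore bounds $\p_3^s\nabla\times\eta$ and $\p_3^s\nabla\times u$, and interpolation gives the mixed derivatives. Once $u$ is known, $w$ is read off from its own equation. We never have to recover $w$ from its curl, and there is no induction over vertical derivatives in the global estimate.

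Second, in Eulerian coordinates the equations bound all time derivatives, and the pressure, by spatial norms at the same instant. The only evolution estimate needed for time derivatives is the linear Stokes estimate that also gives local existence.

Third, a Lyapunov inequality for $E_0$ and a bound on $E_s$ already give the decay of every $E_k$, at the rate required in $\mathscr G_{2N}$. No energy inequality at an intermediate order is needed.

Several ingredients are borrowed. Testing the momentum equation with $\eta$, and using the quadratic structure of $\dv\eta$, come from \cite{TW}. The correction involving $w$ in Lemma \ref{lem-hor} is taken from \cite{FHWZ}. Playing low-order decay against high-order boundedness is the idea of \cite{GT}. Recovering normal derivatives from the curl and the divergence is familiar from free boundary problems; see \cite{CS}. No result of these papers is used without proof.

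\section{Preliminaries}

\subsection{Calculus Inequalities}
We use the Sobolev interpolation inequalities and the Moser estimate
\begin{equation}\label{moser}
\|fg\|_k\ls\|f\|_2\|g\|_k+\|f\|_k\|g\|_2 .
\end{equation}
For $f\in H_0^1$ we have $\|f\|_0\le\|\p_3f\|_0$ and, if $f$ is a vector field, $\|\nabla\times f\|_0\le\|\nabla f\|_0$. If $k\ge1$, $f\in L^2(0,T;H^{k+1})$ and $f_t\in L^2(0,T;H^{k-1})$, then $f\in C([0,T];H^k)$ and
\begin{equation}\label{trace}
\sup_{[0,T]}\|f\|_k^2\ls\|f(0)\|_k^2+\int_0^T\big(\|f\|_{k+1}^2+\|f_t\|_{k-1}^2\big)\dt .
\end{equation}
The constant is independent of $T$, as one sees by extending $f$ to $\mathbb R^3$.

Let $|f|_{k;i}$ be the part of $|f|_k$ with at most $i$ time derivatives, so that $|f|_{k;0}=\|f\|_k$ and $|f|_{k;k}=|f|_k$. Since $H^a\cdot H^b\subset L^2$ for $a,b\ge0$ with $a+b\ge2$, the Leibniz rule gives
\begin{equation}\label{prod}
|fg|_{k;i}\ls|f|_{m;i}\,|g|_{k;i}\qquad\text{if }m\ge\max(k,2).
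\end{equation}

\begin{lemma}\label{lem-aniso}
Let $k\ge1$ and $\epsilon>0$. For $f\in H^k$ and vector fields $\phi\in H^{k+1}$,
\begin{align}
\|f\|_{k-1,1}&\le\epsilon\|\p_3^kf\|_0+C_\epsilon\|f\|_{0,k},\label{aniso}\\
\|\p_3\phi\|_k&\ls\|\p_3^k\nabla\times\phi\|_0+\|\dv\phi\|_k+\|\p_3\phi\|_{0,k}.\label{divcurl}
\end{align}
\end{lemma}

\begin{proof}
In $L^2(0,1)$ one has $\|g^{(j)}\|\ls\lambda^{j-k}\|g^{(k)}\|+\lambda^j\|g\|$ for $0\le j<k$ and $\lambda\ge1$. Apply this to the horizontal Fourier transform $\hat f(\xi,\cdot)$ with $\lambda=(1+|\xi|)/\epsilon$, where $\epsilon\le1$. Multiplying by $(1+|\xi|)^{k-j}$ and using Plancherel's theorem gives \eqref{aniso}, after renaming $\epsilon$.

Each component of $\p_3\phi$ equals, up to sign, a component of $\nabla\times\phi$ or $\dv\phi$, plus horizontal derivatives of $\phi$. Applying $\p_3^k$, we get
\[
\|\p_3\phi\|_k\le\|\p_3^{k+1}\phi\|_0+\|\p_3\phi\|_{k-1,1}\ls\|\p_3^k\nabla\times\phi\|_0+\|\dv\phi\|_k+\|\p_3\phi\|_{k-1,1}.
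\]
Now use \eqref{aniso} with $f=\p_3\phi$ and a small $\epsilon$.
\end{proof}

\subsection{The Stokes System}
Let $L^2_\sigma=\{v\in L^2:\dv v=0,\ v_3|_{\p\Omega}=0\}$ and $H^1_{0,\sigma}=H^1_0\cap L^2_\sigma$. The orthogonal complement of $L^2_\sigma$ is the space of gradients in $L^2$, and $H^1_{0,\sigma}$ is dense in $L^2_\sigma$; see \cite{Mi}. The orthogonal projection $\PP$ onto $L^2_\sigma$ is bounded on every $H^k$. Indeed, it commutes with $\p_1$ and $\p_2$, and $\nabla\varphi=f-\PP f$ satisfies $\p_3^2\varphi=\dv f-\Delta_h\varphi$, where $\Delta_h=\p_1^2+\p_2^2$.

The weak solution $v\in H^1_{0,\sigma}$ of $-\nu\Delta v+\nabla q=f$ satisfies
\begin{equation}\label{stokes}
\|v\|_{k+2}+\|\nabla q\|_k\ls\|f\|_k\qquad(k\ge0).
\end{equation}
For $k=0$ see \cite{AW}. For larger $k$, differentiate horizontally and then solve the equations successively for $\p_3v_3$, $\p_3q$ and $\p_3^2(v_1,v_2)$. The time-dependent version is also classical (cf.\ \cite{Te}). We include its proof because we need a constant independent of $T$.

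\begin{lemma}\label{lem-stokes}
Let $m\ge1$, and let $\TT$ be a matrix field with $\int_0^T|\TT|_{2m}^2\dt<\infty$. Suppose that $v_j\in H^{2m-2j}$, $0\le j\le m$, satisfy
\[
v_j\in H^1_{0,\sigma},\qquad v_{j+1}=\PP\big(\nu\Delta v_j+\dv\p_t^j\TT(0)\big)\qquad(j<m).
\]
Then the weak solution of $v_t=\PP(\nu\Delta v+\dv\TT)$, $v|_{\p\Omega}=0$, $v(0)=v_0$ has $\p_t^jv\in C([0,T];H^{2m-2j})$ and $\p_t^jv(0)=v_j$ for $j\le m$. With a constant independent of $T$,
\[
\sup_{[0,T]}|v|_{2m}^2+\int_0^T|v|_{2m+1}^2\dt\ls\sum_{j=0}^m\|v_j\|_{2m-2j}^2+\int_0^T|\TT|_{2m}^2\dt .
\]
\end{lemma}

\begin{proof}
Let $z\in C([0,T];L^2_\sigma)\cap L^2(0,T;H^1_{0,\sigma})$ be the unique weak solution with initial value $v_m$ and force $\dv\p_t^m\TT$. The energy identity and Poincar\'e's inequality give
\[
\sup_{[0,T]}\|z\|_0^2+\int_0^T\|z\|_1^2\dt\ls\|v_m\|_0^2+\int_0^T\|\p_t^m\TT\|_0^2\dt .
\]
Define $v$ by $\p_t^mv=z$ and $\p_t^jv(0)=v_j$ for $j<m$. Take $j=m-1,\dots,0$ in turn. For $\varphi\in H^1_{0,\sigma}$, the quantity
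\[
\ip{\p_t^{j+1}v}{\varphi}+\ip{\nu\nabla\p_t^jv+\p_t^j\TT}{\nabla\varphi}
\]
is constant in time and vanishes at $t=0$. Thus $v$ is the required solution, and by \eqref{stokes},
\[
\|\p_t^jv\|_{2m+1-2j}\ls\|\p_t^{j+1}v\|_{2m-1-2j}+\|\p_t^j\TT\|_{2m-2j}.
\]
This bounds the integral. The supremum and the continuity follow from \eqref{trace}.
\end{proof}

\subsection{The Eulerian Form}
Put $v=\tilde u$, $B=\tilde b-\mathbf e_3$, $Z=(B,\tilde w)$ and $V=(v,Z)$. System \eqref{euler} can be written as
\begin{align}
v_t&=\PP(\nu\Delta v+\dv\TT),\qquad v|_{\p\Omega}=0,\label{Ev}\\
Z_t+v\cdot\nabla Z&=(\p_3v+B\cdot\nabla v,\ \zeta\nabla\times v-2\zeta\tilde w),\label{EZ}
\end{align}
with $\nabla\tilde p=(I-\PP)(\nu\Delta v+\dv\TT)$ and
\[
\dv\TT=\p_3B+\zeta\nabla\times\tilde w+\dv(B\otimes B-v\otimes v).
\]
Here $\TT=\TT(V)$ is a linear function of $Z$ plus a quadratic function of $V$. The next lemma concerns one fixed time, so it also applies to the formal time derivatives at $t=0$.

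\begin{lemma}\label{lem-slave}
Let $V$ satisfy \eqref{Ev}--\eqref{EZ} and $\|V\|_s\le R$. Then, with constants depending on $R$,
\begin{gather*}
|V|_k+|\nabla\tilde p|_{k-2}\ls\|V\|_k\quad(2\le k\le s),\\
|v|_{s+1}+|\nabla\tilde p|_{s-1}\ls\|v\|_{s+1}+\|Z\|_s,\qquad |Z_t|_{s-2}\ls\|V\|_{s-1}.
\end{gather*}
\end{lemma}

\begin{proof}
By the equations and \eqref{prod},
\begin{align}
|Z_t|_{k-1;i}&\ls(1+|V|_{s;i})|V|_{k;i}&&(1\le k\le s),\label{Zt}\\
|v_t|_{k-2;i}+|\nabla\tilde p|_{k-2;i}&\ls|v|_{k;i}+(1+|V|_{s;i})|V|_{k-1;i}&&(2\le k\le s+1).\label{vt}
\end{align}
Also $|f|_{k;i+1}\le\|f\|_k+|f_t|_{k-2;i}$. Induction on $i$ with $k=s$ shows that $|V|_s\le C(R)$. The same induction then gives the first estimate for each $k\le s$. With \eqref{vt} for $k=s+1$, it gives the second. The third follows from \eqref{Zt} with $k=s-1$.
\end{proof}

If $\Phi=x+\eta$ is a volume-preserving diffeomorphism of $\Omega$ and $\|\eta\|_{s+1}\le R$, then
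\begin{equation}\label{comp}
\|f\circ\Phi\|_k\sim\|f\|_k\qquad(0\le k\le s+1),
\end{equation}
with constants depending on $R$. For $k=0$ this is an equality. The induction step follows from \eqref{prod} and the identities $\nabla(f\circ\Phi)=(I+\nabla\eta)^{\mathrm T}(\nabla f)\circ\Phi$ and $(\nabla f)\circ\Phi=\A\nabla(f\circ\Phi)$.

\subsection{Local Well-posedness}
We use the standard theory of linear transport equations \cite[Section 3.2]{BCD}, applied after extension to $\mathbb R^3$. Let $v\in L^1(0,T;H^{s+1})$ vanish on $\p\Omega$, and let $k\in\{s,s+1\}$. For $f(0)\in H^k$ and $h\in L^1(0,T;H^k)$, the equation $f_t+v\cdot\nabla f=h$ has a unique solution in $C([0,T];H^k)$, and
\begin{equation}\label{transport}
\|f(t)\|_k\ls\Big(\|f(0)\|_k+\int_0^t\|h\|_k\,\mathrm d\tau\Big)\exp\Big(C\int_0^t\|v\|_{s+1}\,\mathrm d\tau\Big).
\end{equation}

\begin{proposition}\label{lwp}
Let the data be compatible, with $\|\nabla\eta_0\|_{L^\infty}<1$. Then \eqref{lag} has a solution on an interval $[0,T^*)$ with the following properties.
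\begin{enumerate}
\item[(i)] $(u,\p_3\eta,w)=V\circ\Phi$, where $V$ solves \eqref{Ev}--\eqref{EZ}, $|V|_s$ is locally bounded and $|v|_{s+1}^2$ is locally integrable.
\item[(ii)] $(\eta,u,w)$ is continuous in $H^{s+1}\times H^s\times H^s$, and $E_s$ is unbounded if $T^*<\infty$.
\item[(iii)] Any solution with the regularity \eqref{class} agrees with it as long as $\|\nabla\eta\|_{L^\infty}<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1. The Eulerian data.} Extended by zero, $\eta_0$ is a contraction of $\mathbb R^3$. So $\Phi_0=x+\eta_0$ is a diffeomorphism of $\overline\Omega$ that fixes the boundary. Put $V_0=(u_0,\p_3\eta_0,w_0)\circ\Phi_0^{-1}$ and $R_0=\|V_0\|_s$. Let $V_j=(v_j,Z_j)$ and $\TT_j$ be the formal time derivatives of $V$ and $\TT(V)$ at $t=0$. By Lemma \ref{lem-slave} and \eqref{prod}, their $H^{s-2j}$ norms are at most $C(R_0)$ for $j\le2N$.

By the chain rule, $\p_t^ju=((\p_t+v\cdot\nabla)^jv)\circ\Phi$. Every term of $(\p_t+v\cdot\nabla)^jv-\p_t^jv$ contains a factor $\p_t^iv$ with $i<j$. Hence \eqref{compat} gives, by induction, $v_j\in H^1_{0,\sigma}$ for $j<2N$.

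\smallskip
{\bf Step 2. A fixed point.} For $R\ge R_0$ and $T\le1$, let $\mathcal B$ be the set of $v\in L^2(0,T;H^1_{0,\sigma})$ such that
\[
\p_t^jv(0)=v_j\quad(j<2N),\qquad \sup_{[0,T]}|v|_s^2+\int_0^T|v|_{s+1}^2\dt\le R^2 .
\]
To see that $\mathcal B$ is not empty, extend the $\TT_j$ to $\mathbb R^3$ and take a smooth cutoff $\chi$ equal to $1$ near $0$. The field $\TT^0=\sum_{j<2N}\frac{t^j}{j!}\chi(t(1-\Delta))\TT_j$ has initial derivatives $\TT_j$ and satisfies $|\TT^0|_s\le C(R_0)$. So Lemma \ref{lem-stokes} with $m=2N$ produces an element of $\mathcal B$ once $R\ge C(R_0)$.

Given $v\in\mathcal B$, solve the linear equation \eqref{EZ} with $Z(0)=Z_0$. By \eqref{transport} and Gronwall's lemma, $\|Z\|_s\le C(R)$. By \eqref{Zt} and induction on $i$, $|Z|_s\le C(R)$. Also $\p_t^jZ(0)=Z_j$ for $j<2N$. Lemma \ref{lem-stokes} with $\TT=\TT(v,Z)$ therefore gives a field $v^+$ with initial derivatives $v_j$ and
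\[
\sup_{[0,T]}|v^+|_s^2+\int_0^T|v^+|_{s+1}^2\dt\le C(R_0)+C(R)T .
\]
Choosing first $R$ and then $T$, we obtain $v^+\in\mathcal B$.

Let $[\,\cdot\,]$ denote the difference of the quantities built from two elements of $\mathcal B$. The $L^2$ energy estimates give
\begin{gather*}
\ddt\|[Z]\|_0\le C(R)\big(\|[Z]\|_0+\|[v]\|_1\big),\\
\ddt\|[v^+]\|_0^2+\nu\|\nabla[v^+]\|_0^2\le C(R)\big(\|[v]\|_0^2+\|[Z]\|_0^2\big).
\end{gather*}
For small $T$, the map $v\mapsto v^+$ is thus a contraction in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. The set $\mathcal B$ is closed in that space by weak compactness, so there is a fixed point. The same two inequalities give uniqueness among solutions bounded in $H^s$.

The time $T$ depends only on an upper bound for $R_0$, and $\p_t^jv(T)\in H^1_{0,\sigma}$ for $j<2N$. Restarting at time $T$, we continue $V$ for as long as $\|V\|_s$ stays bounded.

\smallskip
{\bf Step 3. Return to Lagrangian coordinates.} Let $\Phi=x+\eta$ be the flow of $v$ starting from $\Phi_0$. The field $\tilde\eta=\mathrm{id}-\Phi^{-1}=\eta\circ\Phi^{-1}$ solves $\tilde\eta_t+v\cdot\nabla\tilde\eta=v$, so it is locally bounded in $H^{s+1}$ by \eqref{transport}. By \eqref{comp}, applied to $\Phi^{-1}$, so is $\eta$. The computation in Section 1.2 shows that $B\circ\Phi=\p_3\eta$ and that \eqref{lag} holds.

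By \eqref{comp}, the fields $\eta_t=u$, $w_t$ and $u_t=(v_t+v\cdot\nabla v)\circ\Phi$ are locally square integrable in $H^{s+1}$, $H^s$ and $H^{s-1}$, respectively. With \eqref{trace}, this gives the continuity in (ii). A bound on $E_s$ bounds $\|V\|_s$, which gives the rest of (ii). Finally, a solution as in (iii) defines a solution of \eqref{Ev}--\eqref{EZ} that is locally bounded in $H^s$. This must be $V$, and $V$ determines the flow.
\end{proof}

\section{Estimates on Non-spatial Derivatives}

From now on we consider the solution of Proposition \ref{lwp} on an interval $[0,T]$ with $T<T^*$.

\smallskip
\noindent{\bf A priori assumption.} For a small constant $\delta\in(0,1]$, to be fixed below,
\begin{equation}\label{apriori}
M:=\sup_{[0,T]}E_s\le\delta .
\end{equation}

\smallskip
No constant below depends on $T$ or $\delta$. By \eqref{comp},
\begin{equation}\label{VE}
\|V\|_k^2\ls\min(E_k,D_k)\quad(0\le k\le s),\qquad \|v\|_{s+1}^2\ls D_s .
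\end{equation}

\begin{lemma}\label{lem-time}
We have $\mathcal E_n\ls E_{2n}$ for $1\le n\le2N$, and $\mathcal D_{2N}+\mathcal J_{2N}\ls D_s$. In particular,
\begin{equation}\label{press}
\|\nabla p\|_0^2\ls E_2,\qquad\|\nabla p\|_2^2\ls E_4,\qquad\|\nabla p\|_{s-1}^2\ls D_s .
\end{equation}
\end{lemma}

\begin{proof}
We have $\p_t(f\circ\Phi)=(f_t+v\cdot\nabla f)\circ\Phi$, and $|v|_s\ls1$ by Lemma \ref{lem-slave}. Hence \eqref{comp}, \eqref{prod} and induction on $k$ give $|f\circ\Phi|_k\ls|f|_k$ for $k\le s+1$. Apply this to
\[
u=v\circ\Phi,\quad w=\tilde w\circ\Phi,\quad w_t=(\zeta\nabla\times v-2\zeta\tilde w)\circ\Phi,\quad \nabla p=(I+\nabla\eta)^{\mathrm T}(\nabla\tilde p)\circ\Phi,
\]
noting that $|\nabla\eta|_s\le\|\eta\|_{s+1}+|u|_{s-1}\ls1$. Lemma \ref{lem-slave} and \eqref{VE} then bound all the terms in $u$, $w$ and $p$. The terms in $\eta$ are bounded because $\PP$ is bounded on $H^k$ and, by Poincar\'e's inequality, $\|\eta\|_s\ls\|\p_3\eta\|_s$.
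\end{proof}

The next lemma shows that $u_t$ is a lower-order term.

\begin{lemma}\label{lem-ut}
We have
\[
\int_0^T\|u_t\|_{s-1}^2\dt\ls E_s(0)+\int_0^T(D_{s-1}+MD_s)\dt .
\]
\end{lemma}

\begin{proof}
The field $v_t$ solves the Stokes problem with $\TT_t$ in place of $\TT$. Lemma \ref{lem-stokes} with $m=2N-1$ gives
\[
\int_0^T\|v_t\|_{s-1}^2\dt\ls|v(0)|_s^2+\int_0^T|\TT_t|_{s-2}^2\dt .
\]
The linear part of $\TT$ involves only $Z$. So, by \eqref{prod} and Lemma \ref{lem-slave},
\[
|\TT_t|_{s-2}\ls|Z_t|_{s-2}+|V|_s^2\ls\|V\|_{s-1}+\|V\|_s^2,\qquad |v(0)|_s\ls\|V(0)\|_s .
\]
By \eqref{comp}, $\|u_t\|_{s-1}\ls\|v_t\|_{s-1}+\|V\|_s^2$. Now use \eqref{VE}.
\end{proof}

\section{Estimates on Horizontal Derivatives}

Write \eqref{lag} with constant coefficients:
\begin{align}
u_t-\nu\Delta u+\nabla p-\p_3^2\eta-\zeta\nabla\times w&=G^1,\label{flatu}\\
w_t+2\zeta w-\zeta\nabla\times u&=G^2.\label{flatw}
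\end{align}
Let $a$ denote any array of polynomials in $\nabla\eta$ without constant term, such as $\A-I$. By \eqref{prod} and \eqref{apriori}, $\|a\|_k\ls\|\eta\|_{k+1}$ for $k\le s$. By \eqref{piola}, $\Delta_\A u=\dv(\A^{\mathrm T}\A\nabla u)$, so schematically
\[
G^1=\dv(a\nabla u)+a\nabla p+a\nabla w,\qquad G^2=a\nabla u .
\]
Put $\bar\A=\int_0^1\cof(I+\tau\nabla\eta)\,\mathrm d\tau=I+a$. The rows of a cofactor matrix of a gradient are divergence free. Therefore
\[
\dv(\A^{\mathrm T}u)=\A:\nabla u=0,\qquad\dv(\bar\A^{\mathrm T}\eta)=\bar\A:\nabla\eta=\det(I+\nabla\eta)-1=0,
\]
and so
\begin{equation}\label{solen}
\A^{\mathrm T}u,\ \bar\A^{\mathrm T}\eta\in H^1_{0,\sigma},\qquad\dv u=a\nabla u,\qquad\dv\eta=a\nabla\eta .
\end{equation}

\begin{lemma}\label{lem-nl}
Let $\NN=\|G^1\|_{s-1}+\|G^2\|_s+\|\dv u\|_s+\|\dv\eta\|_s$. Then
\[
\NN^2\ls E_4(E_s+D_s),\qquad\|\dv\eta\|_s\ls E_s,\qquad\|G^1\|_0+\|G^2\|_1\ls E_2 .
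\]
\end{lemma}

\begin{proof}
By \eqref{moser}, $\|a\nabla\eta\|_s\ls\|\eta\|_3\|\eta\|_{s+1}$ and
\begin{align*}
\|a\nabla u\|_s+\|a\nabla p\|_{s-1}+\|a\nabla w\|_{s-1}&\ls\|\eta\|_3\big(\|u\|_{s+1}+\|\nabla p\|_{s-1}+\|w\|_s\big)\\
&\quad+\|\eta\|_{s+1}\big(\|u\|_3+\|\nabla p\|_2+\|w\|_3\big).
\end{align*}
By \eqref{prod}, $\|G^1\|_0+\|G^2\|_1\ls\|\eta\|_3(\|u\|_2+\|\nabla p\|_0+\|w\|_1)$. Now use \eqref{press}.
\end{proof}

\begin{lemma}\label{lem-hor}
If $\delta$ is small, there are functionals $\Lambda_0\sim E_0$ and $\Lambda\sim\|(\nabla\eta,u,w)\|_{0,s}^2$ such that
\begin{gather}
\ddt\Lambda_0+cD_0\le0,\label{low}\\
\ddt\Lambda+c\|(\p_3\eta,\nabla u,w)\|_{0,s}^2\ls\sqrt{E_4}\,(E_s+D_s).\label{high}
\end{gather}
\end{lemma}

\begin{proof}
{\bf Step 1. Two identities.} Let $\p^\alpha=\p_1^{\alpha_1}\p_2^{\alpha_2}$ with $|\alpha|\le s$, and put
\[
(X,U,W)=\p^\alpha(\eta,u,w),\qquad f=\p^\alpha(G^1-\nabla p),\qquad g=\p^\alpha G^2 .
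\]
Then $X,U\in L^2(0,T;H_0^1)$, $U_t,f\in L^2(0,T;H^{-1})$ and $W_t\in L^2(0,T;L^2)$, which justifies the following computations. Apply $\p^\alpha$ to \eqref{flatu} and \eqref{flatw}. Testing with $U$ and $W$, and using $2\ip{W}{\nabla\times U}\le\|W\|_0^2+\|\nabla U\|_0^2$, we get
\[
\frac12\ddt\|(\p_3X,U,W)\|_0^2+\mu\|\nabla U\|_0^2+\zeta\|W\|_0^2\le\ip fU+\ip gW .
\]
Next test with $X$ and $\frac12\nabla\times X$. The terms $\zeta\ip{W}{\nabla\times X}$ cancel, and
\begin{multline*}
\ddt\Big(\frac\nu2\|\nabla X\|_0^2-\frac\zeta4\|\nabla\times X\|_0^2+\ip UX+\frac12\ip W{\nabla\times X}\Big)+\|\p_3X\|_0^2\\
=\|U\|_0^2+\frac12\ip W{\nabla\times U}+\ip fX+\frac12\ip g{\nabla\times X}.
\end{multline*}
Add a small fixed multiple $\kappa$ of this identity to the preceding inequality. Since $\nu/2>\zeta/4$, Poincar\'e's and Young's inequalities yield a functional $\Lambda_\alpha\sim\|X\|_1^2+\|U\|_0^2+\|W\|_0^2$ with
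\[
\ddt\Lambda_\alpha+c\big(\|\p_3X\|_0^2+\|U\|_1^2+\|W\|_0^2\big)\le\mathcal R_\alpha:=\ip f{U+\kappa X}+\ip g{W+\tfrac\kappa2\nabla\times X}.
\]

\smallskip
{\bf Step 2. The case $\alpha=0$.} By \eqref{solen},
\[
\ip{\nabla p}{u+\kappa\eta}=\ip{\nabla p}{(I-\A^{\mathrm T})u+\kappa(I-\bar\A^{\mathrm T})\eta}.
\]
Also $\ip{G^2}{\nabla\times\eta}=\ip{\nabla\times G^2}{\eta}$ and $\|(\eta,u,w)\|_0^2\le D_0$. Hence, by Lemma \ref{lem-nl} and \eqref{press},
\[
|\mathcal R_0|\ls\big(\|G^1\|_0+\|G^2\|_1+\|\eta\|_3\|\nabla p\|_0\big)\sqrt{D_0}\ls E_2\sqrt{D_0}.
\]
Interpolation gives $E_2\ls\|(\eta,u,w)\|_0\big(\|\eta\|_6+\|(u,w)\|_4\big)\ls\sqrt{\delta D_0}$. Thus $|\mathcal R_0|\ls\sqrt\delta D_0$, and \eqref{low} follows for small $\delta$.

\smallskip
{\bf Step 3. The case $\alpha\ne0$.} Move one horizontal derivative off $G^1$, and write the pressure term as $\ip{\p^\alpha p}{\p^\alpha\dv(u+\kappa\eta)}$. Since $\|\p^\alpha p\|_0\le\|\nabla p\|_{s-1}$,
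\[
|\mathcal R_\alpha|\ls\NN\big(\|u\|_{s+1}+\|\eta\|_{s+1}+\|w\|_s+\|\nabla p\|_{s-1}\big)\ls\sqrt{E_4}\,(E_s+D_s).
\]
Summing over $|\alpha|\le s$ gives \eqref{high} with $\Lambda=\sum_\alpha\Lambda_\alpha$.
\end{proof}

\section{Estimates on Vertical Derivatives}

This section contains the main step. Define
\[
K=M+\int_0^TD_s\dt,
\]
and collect the terms that have already been studied in
\[
S=E_s(0)+M^2+\sup_{[0,T]}\|\nabla\eta\|_{0,s}^2+\int_0^T\big(\|(\p_3\eta,\nabla u)\|_{0,s}^2+\|u_t\|_{s-1}^2+\NN^2\big)\dt .
\]
Both quantities are finite by Proposition \ref{lwp}.

\begin{lemma}\label{lem-ver}
We have $K\ls S$.
\end{lemma}

\begin{proof}
{\bf Step 1. A system without pressure.} Put
\[
Q=\p_3^s\nabla\times\eta,\qquad Y=\p_3^{s-2}\nabla\times\nabla\times w,
\]
so that $Q_t=\p_3^s\nabla\times u$. Apply $\p_3^{s-2}\nabla\times$ to \eqref{flatu} and $\p_3^{s-2}\nabla\times\nabla\times$ to \eqref{flatw}. Since $\nabla\times\nabla\times\nabla\times u=-\Delta\nabla\times u$, we obtain
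\begin{equation}\label{ode}
\begin{aligned}
\nu Q_t+Q+\zeta Y&=r_1:=\p_3^{s-2}\nabla\times(u_t-\nu\Delta_hu-G^1),\\
Y_t+2\zeta Y+\zeta Q_t&=r_2:=\p_3^{s-2}\nabla\times(\nabla\times G^2-\zeta\Delta_hu).
\end{aligned}
\end{equation}
The right sides satisfy $\|(r_1,r_2)\|_0\ls\|u_t\|_{s-1}+\|u\|_{s,1}+\NN$. Multiply the equations by $Q_t$ and $Y$, respectively. There is no integration by parts, so no boundary condition is needed. As $2|\ip Y{Q_t}|\le\|Y\|_0^2+\|Q_t\|_0^2$, we find
\[
\frac12\ddt\|(Q,Y)\|_0^2+\mu\|Q_t\|_0^2+\zeta\|Y\|_0^2\le\ip{r_1}{Q_t}+\ip{r_2}Y .
\]
The first equation in \eqref{ode} also bounds $\|Q\|_0$ by $C\|(Q_t,Y,r_1)\|_0$. Therefore
\begin{equation}\label{Q}
\sup_{[0,T]}\|Q\|_0^2+\int_0^T\|(Q,Q_t)\|_0^2\dt\ls S+\int_0^T\|u\|_{s,1}^2\dt .
\end{equation}

\smallskip
{\bf Step 2. Recovery of $\eta$ and $u$.} For $\phi=\eta$ and $\phi=u$, use \eqref{divcurl} with $k=s$, together with $\|\phi\|_{s+1}\ls\|\p_3\phi\|_s+\|\nabla\phi\|_{0,s}$. The divergences are bounded by Lemma \ref{lem-nl}. Thus \eqref{Q} gives
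\[
\sup_{[0,T]}\|\eta\|_{s+1}^2+\int_0^T\big(\|\p_3\eta\|_s^2+\|u\|_{s+1}^2\big)\dt\ls S+\int_0^T\|u\|_{s,1}^2\dt .
\]
By \eqref{aniso} and Poincar\'e's inequality, $\|u\|_{s,1}\le\epsilon\|u\|_{s+1}+C_\epsilon\|\nabla u\|_{0,s}$. Taking $\epsilon$ small, we absorb the last integral. The left side is therefore at most $CS$.

\smallskip
{\bf Step 3. The remaining terms.} By \eqref{trace} and Step 2, $\sup_{[0,T]}\|u\|_s^2\ls S$. Taking the $H^s$ inner product of \eqref{flatw} with $w$ gives
\[
\ddt\|w\|_s^2+2\zeta\|w\|_s^2\ls\|u\|_{s+1}^2+\NN^2 .
\]
Hence $\sup_{[0,T]}\|w\|_s^2+\int_0^T\|w\|_s^2\dt\ls S$, and the proof is complete.
\end{proof}

\section{Synthesis and Finalization}

\begin{lemma}\label{lem-decay}
If $\delta$ is small, then $\int_0^TD_0\dt\ls E_s(0)$ and
\[
E_k(t)\ls M(1+t)^{k-s}\qquad(0\le k\le s,\ 0\le t\le T).
\]
\end{lemma}

\begin{proof}
The first claim follows by integrating \eqref{low}. For the second we may assume $M>0$. We have $\|\eta\|_1\ls\|\eta\|_0^{s/(s+1)}\|\eta\|_{s+1}^{1/(s+1)}$, $\|\eta\|_0^2\le D_0$ and $\|(u,w)\|_0^2\le\min(D_0,M)$. Hence $\Lambda_0\ls D_0^{s/(s+1)}M^{1/(s+1)}$, and \eqref{low} becomes
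\[
\ddt\Lambda_0+cM^{-1/s}\Lambda_0^{1+1/s}\le0,\qquad\Lambda_0(0)\ls M .
\]
It follows that $E_0\ls M(1+t)^{-s}$. Finally, $E_k\ls E_0^{1-k/s}E_s^{k/s}$ by interpolation.
\end{proof}

\begin{lemma}\label{lem-close}
There are constants $\delta\in(0,1]$ and $C_1\ge1$ such that \eqref{apriori} implies $K\le C_1E_s(0)$.
\end{lemma}

\begin{proof}
Since $s\ge8$, Lemma \ref{lem-decay} gives $\sqrt{E_4}\ls\sqrt M(1+t)^{-2}$. By Lemma \ref{lem-nl}, and because $E_4\le1$,
\[
\int_0^T\NN^2\dt\ls\int_0^T\sqrt{E_4}\,(E_s+D_s)\dt\ls\sqrt M\Big(M+\int_0^TD_s\dt\Big)\le\sqrt\delta K .
\]
Integrating \eqref{high}, we therefore get
\[
\sup_{[0,T]}\|\nabla\eta\|_{0,s}^2+\int_0^T\|(\p_3\eta,\nabla u)\|_{0,s}^2\dt\ls E_s(0)+\sqrt\delta K .
\]
By interpolation, $D_{s-1}\le\epsilon D_s+C_\epsilon D_0$. So Lemmas \ref{lem-ut} and \ref{lem-decay} give
\[
\int_0^T\|u_t\|_{s-1}^2\dt\ls C_\epsilon E_s(0)+(\epsilon+\delta)K .
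\]
Also $M^2\le\delta K$. Lemma \ref{lem-ver} now yields
\[
K\ls S\ls C_\epsilon E_s(0)+(\epsilon+\sqrt\delta)K .
\]
Choose $\epsilon$ and $\delta$ small enough to absorb the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Decrease $\delta$, if necessary, so that $E_s\le\delta$ implies $\|\nabla\eta\|_{L^\infty}\le\frac12$. Put $\varepsilon_0=\delta/(2C_1)$, and take the solution of Proposition \ref{lwp}. The function $E_s$ is continuous. By Lemma \ref{lem-close}, a bound $E_s\le\delta$ on $[0,T]$ improves to $E_s\le\delta/2$. Hence $E_s\le\delta/2$ on all of $[0,T^*)$, and so $T^*=\infty$. Uniqueness follows from Proposition \ref{lwp}(iii).

Lemmas \ref{lem-decay} and \ref{lem-close} hold for every $T$, which gives \eqref{main1}. By Lemma \ref{lem-time} and \eqref{main1},
\begin{gather*}
\mathcal E_{2N}+\mathcal F_{2N}\ls E_s\ls E_s(0),\qquad\int_0^\infty(\mathcal D_{2N}+\mathcal J_{2N})\dt\ls\int_0^\infty D_s\dt\ls E_s(0),\\
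\mathcal E_{N+2}(t)\ls E_{2N+4}(t)\ls(1+t)^{4-2N}E_s(0).
\end{gather*}
These three bounds prove \eqref{main2}. The integral bound and \eqref{trace} also show that $\nabla p$ is continuous in $H^{s-2}$, which completes \eqref{class}.
\end{proof}

\end{document}
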